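\documentclass[12pt]{amsart}
\usepackage{fullpage,amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{remarks}{Remarks}
\newtheorem*{definition}{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathbb{B}}
\renewcommand\mod{\operatorname{mod}}
\newcommand\capac{\operatorname{cap}}
\newcommand\diam{\operatorname{diam}}
\newcommand\supp{\operatorname{supp}}

\numberwithin{equation}{section}

\begin{document}

\title[An elementary proof of uniform perfectness]
{An elementary proof that Julia sets of uniformly quasiregular mappings are uniformly perfect}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Fletcher and Nicks showed that a non-injective uniformly quasiregular mapping of the $n$-sphere has a uniformly perfect Julia set. Their argument depends on Rickman's Picard theorem. In this article we give a short proof which needs no theorem of Picard type and no previous knowledge of the Julia set. The main step is an integration by parts, which shows that all the iterates have small energy in the middle of any thick annulus in the Fatou set.
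\end{abstract}

\maketitle

\section{Introduction}

\subsection{Historical background}

Uniformly perfect sets go back to Beardon and Pommerenke \cite{BP,P}. That the Julia set of a rational map has this property is a theorem of Eremenko \cite{E}, Hinkkanen \cite{H}, and Ma\~{n}\'{e} and da Rocha \cite{MR}; a proof by normal families can be found in \cite{CG}.

In higher dimensions the role of rational maps is played by the uniformly quasiregular mappings of Iwaniec and Martin \cite{IM}. Fletcher and Nicks \cite{FN} carried the argument of \cite{CG} over to these mappings, and Fletcher \cite{F} later extended it to quasiregular semigroups. These are the only proofs in dimension $n\ge3$ that we know of. Both produce rescaled iterates which omit many points of the Julia set, and then apply Miniowitz's version of Montel's theorem \cite{Mi}. They therefore rest on Rickman's Picard theorem \cite[Theorem IV.2.1]{R}, which remains a substantial result even with the streamlined proof in \cite{BPC}. They also need to know that the Julia set is infinite and completely invariant, and they use an expansion property from \cite{HMM}.

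\subsection{Statement of results}

Throughout, $n\geq2$. A domain $R\subset S^n$ is a ring domain if $S^n\setminus R$ has two components. It separates a set $X\subset S^n\setminus R$ if each of these components contains a point of $X$. Its modulus $\mod R$ is recalled in Section~2.

\begin{definition}
Let $X\subset S^n$ be closed and have more than one point. We say that $X$ is $\alpha$-uniformly perfect if $\mod R\le\alpha$ for all ring domains $R$ that separate $X$, and uniformly perfect if this holds with some finite $\alpha$.
\end{definition}

Our purpose is to give a simpler proof of the main theorem of \cite{FN}. As usual, constant mappings are not counted as uniformly quasiregular.

\begin{theorem}[Fletcher and Nicks]
\label{mainthm}
If $f:S^n\to S^n$ is uniformly quasiregular and not injective, then its Julia set $J(f)$ is uniformly perfect.
\end{theorem}

The idea is as follows. Composing a mapping with $f$ multiplies the volume that it covers by $\deg f\geq2$, up to a boundary term. On a compact part of the Fatou set the volumes covered by the iterates stay bounded, so they can never be much larger than the boundary term. For a thick annulus, this forces all the iterates to have small energy near the middle sphere. By induction, one of the two balls bounded by that sphere then has small images under all the iterates, and so it contains no point of $J(f)$.

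As in \cite{FN}, there is the following consequence.

\begin{theorem}[Fletcher and Nicks]
\label{thm2}
For $f$ as in Theorem \ref{mainthm}, the Hausdorff dimension of $J(f)$ is positive.
\end{theorem}

\begin{remarks}
\mbox{}
\begin{enumerate}
\item From iteration theory the proof takes only the definition of $J(f)$. It does not use invariance, and it shows along the way that $J(f)$ has more than one point. From the theory of quasiregular mappings it takes the foundational facts recalled in Section~2. The theorems of Rickman and Miniowitz are not needed, since the only families which have to be proved normal are bounded ones.
\item Several ingredients are borrowed. Comparing pull-backs of cohomologous forms by Stokes' theorem, as in Lemma \ref{degree}, is a standard method of value distribution theory; see Mattila and Rickman \cite{MaR}. Its closest dynamical relative is the construction of the equilibrium measure by Okuyama and Pankka \cite{OP}; see also \cite[Section 5]{K}. Lemma \ref{small} is a variant of the oscillation estimate on spheres used by Gehring \cite{G}. The induction in Lemma \ref{annulus} is a forward version of the first exit time argument of \cite{CG,FN}, and is close in spirit to Eremenko's use of short curves \cite{E}. What we have not found elsewhere is the energy bound of Lemma \ref{energy} and its use in place of Montel's theorem.
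\end{enumerate}
\end{remarks}

Section~2 fixes notation and collects the classical tools. Theorem \ref{mainthm} is proved in Section~3. In Section~4 we deduce Theorem \ref{thm2} and note how the constant $\alpha$ depends on $f$.

\section{Preliminaries}

\subsection{Quasiregular mappings}

We regard $S^n$ as the unit sphere in $\R^{n+1}$, with the distance of $\R^{n+1}$. Its volume form is $\nu$, and $|E|$ is the volume of $E\subset S^n$. Hemispheres are closed; note that every set of diameter at most $1$ lies in one. Stereographic projection identifies $S^n$ conformally with $\overline{\R^n}=\R^n\cup\{\infty\}$, and M\"obius maps $T:\overline{\R^n}\to S^n$ are taken to be sense-preserving. The open unit ball of $\R^n$ is $\B^n$, and $\|\cdot\|_n$ is the $L^n$ norm. A \emph{test function} is a non-negative Lipschitz function on $\R^n$ with compact support.

A continuous mapping $g$ of class $W^{1,n}_{\mathrm{loc}}$, from a domain in $\R^n$ or $S^n$ into $\R^n$ or $S^n$, is quasiregular if $|g'|^n\le KJ_g$ almost everywhere for some constant $K$. Here $|g'|$ is the operator norm of the derivative and $J_g$ is the Jacobian. We use the term $K$-quasiregular as in \cite{R}. The notion is unaffected by composition with M\"obius maps, and it implies that
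\begin{equation}
\label{qr}
J_g\le |g'|^n\le KJ_g \quad\mbox{almost everywhere.}
\end{equation}

We need the following facts from \cite[Section I.4]{R}. A non-constant quasiregular mapping $g$ is open, discrete and sense-preserving, and $|g(E)|\le\int_EJ_g$ for open sets $E$. The degree of a non-constant quasiregular mapping $S^n\to S^n$ is the sum of the local indices over any fibre. These are positive integers, so the degree is at least $2$ if the mapping is not injective.

The first lemma is the classical compactness of bounded families, due to Reshetnyak.

\begin{lemma}
\label{bounded}
Let $B\subset\R^n$ be a ball, and let $g_k:B\to S^n$ be $K$-quasiregular mappings such that each $g_k(B)$ lies in some hemisphere. Then $(g_k)$ is equicontinuous at every point of $B$, and $\sup_k\int_E|g_k'|^n<\infty$ for every compact $E\subset B$.
\end{lemma}

\begin{proof}
A rotation followed by stereographic projection takes a hemisphere onto $\overline{\B^n}$, conformally and with bi-Lipschitz constant $2$. So it is enough to consider $K$-quasiregular mappings $h:B\to\overline{\B^n}$. These satisfy a common H\"older condition on each compact subset of $B$, by \cite[Theorem III.1.11]{R}. If $\eta$ is a test function supported in $B$, then
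\[
\|\eta h'\|_n^n\le K\int\eta^nJ_h=-nK\int \eta^{n-1}h_1\,d\eta\wedge dh_2\wedge\dots\wedge dh_n\le nK\|\nabla\eta\|_n\|\eta h'\|_n^{n-1}.
\]
This gives Caccioppoli's inequality $\|\eta h'\|_n\le nK\|\nabla\eta\|_n$, and hence the second claim.
\end{proof}

From now on, $A$ denotes the fixed annulus $\{x\in\R^n:1<|x|<2\}$.

\begin{lemma}
\label{small}
Let $g:\R^n\to S^n$ be non-constant and quasiregular, and suppose that $g(\B^n)$ lies in a hemisphere. Then, with $c_n$ depending only on $n$,
\[
\diam g(\B^n)\le c_n\Big(\int_A|g'|^n\Big)^{1/n}.
\]
\end{lemma}

\begin{proof}
Write $\varepsilon^n=\int_A|g'|^n$. Since $\diam S^n=2$, we may assume that $\varepsilon$ is small in terms of $n$. By Fubini's theorem there is a ball $B=\{|x|<t\}$, with $1<t<2$, such that $g|_{\partial B}$ is of class $W^{1,n}$ and $\int_{\partial B}|g'|^n\le\varepsilon^n$. As $\partial B$ has dimension less than $n$, Morrey's inequality places $g(\partial B)$ in a closed spherical cap $D$ of diameter at most $c\varepsilon$, where $c=c(n)$.

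Because $g$ is open, $\partial g(B)\subset g(\partial B)\subset D$. Thus $g(B)$ either contains the connected set $S^n\setminus D$ or is disjoint from it. For small $\varepsilon$ the first case is excluded by
\[
|g(B)|\le |g(\overline{\B^n})|+|g(A)|\le\tfrac12|S^n|+\varepsilon^n<|S^n\setminus D|.
\]
Hence $g(\B^n)\subset g(B)\subset D$.
\end{proof}

\subsection{Iteration of quasiregular mappings}

A non-constant mapping $f:S^n\to S^n$ is uniformly $K$-quasiregular if every iterate $f^k$ is $K$-quasiregular. Its Fatou set $F(f)$ is the largest open set on which the iterates form a normal family, and its Julia set is $J(f)=S^n\setminus F(f)$. By the Arzel\`a--Ascoli theorem, $F(f)$ is also the largest open set at every point of which the iterates are equicontinuous. (Limits are automatically $K$-quasiregular or constant \cite[Theorem VI.8.6]{R}.)

\subsection{Modulus and capacity}

Let $R$ be a ring domain with complementary components $E_0$ and $E_1$. Its capacity $\capac R$ is the $n$-modulus of the family of paths joining $E_0$ to $E_1$, and
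\[
\mod R=(\omega_{n-1}/\capac R)^{1/(n-1)},
\]
where $\omega_{n-1}$ is the area of $\partial\B^n$. Both are M\"obius invariant. We use the following estimate of Loewner and Gehring only to pass from round annuli to general ring domains.

\begin{lemma}[{\cite[Theorems 11.7 and 11.9]{V}}]
\label{ring}
There is a decreasing function $\tau_n:(0,\infty)\to(0,\infty)$ with the following property. If $R\subset\overline{\R^n}$ is a ring domain with $0,u\in E_0$ and $v,\infty\in E_1$, where $u,v\in\R^n\setminus\{0\}$, then $\capac R\ge\tau_n(|v|/|u|)$.
\end{lemma}

\section{Proof of Theorem \ref{mainthm}}

Let $f:S^n\to S^n$ be uniformly $K$-quasiregular and not injective, so that it has degree $m\ge2$. The constants $C_1,C_2,C_3$ below depend only on $f$, $n$ and $K$. We begin with the effect of $f$ on volume.

\begin{lemma}
\label{degree}
If $g:\R^n\to S^n$ and $h=f\circ g$ are quasiregular and $\phi$ is a test function, then
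\[
m\int\phi^nJ_g\le\int\phi^nJ_h+C_1\|\nabla\phi\|_n\big(\|\phi g'\|_n+\|\phi h'\|_n\big)^{n-1}.
\]
\end{lemma}

\begin{proof}
The set $N=\{(x,y)\in S^n\times S^n:y\ne-f(x)\}$ is an open neighbourhood of the graph of $f$. Let $p,q:N\to S^n$ be the first and second projections. The maps $f\circ p$ and $q$ never take antipodal values, so they are homotopic. Hence $q^*[\nu]=p^*f^*[\nu]=m\,p^*[\nu]$ in $H^n(N;\R)$, and by de Rham's theorem
\[
m\,p^*\nu-q^*\nu=d\sigma
\]
for a smooth $(n-1)$-form $\sigma$ on $N$ which depends only on $f$. Pulling back by $G=(g,h)$ and applying Stokes' theorem, we get
\[
\int\phi^n(mJ_g-J_h)=\int\phi^n\,G^*d\sigma=-n\int\phi^{n-1}\,d\phi\wedge G^*\sigma.
\]
To justify this, mollify $g$ and $h$ and project radially to $S^n$; near $\supp\phi$ this gives smooth maps into $N$ which tend to $G$ uniformly and in $W^{1,n}$.

The values of $G$ lie in the graph of $f$, and $\sigma$ is bounded on this compact set. So the right-hand side is at most $C_1\int|\nabla\phi|\,\phi^{n-1}(|g'|+|h'|)^{n-1}$, and H\"older's inequality completes the proof.
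\end{proof}

Given a M\"obius map $T:\overline{\R^n}\to S^n$, we write
\[
g_k=f^k\circ T:\R^n\to S^n,\qquad k\ge0.
\]
These mappings are all $K$-quasiregular. The point of the next lemma is that its constant does not depend on how close $T(\supp\phi)$ comes to the Julia set.

\begin{lemma}
\label{energy}
If $\phi$ is a test function with $T(\supp\phi)\subset F(f)$, then
\[
\|\phi g_k'\|_n\le C_2\|\nabla\phi\|_n\quad\mbox{for all }k\ge0.
\]
\end{lemma}

\begin{proof}
Let $M=\sup_k\int\phi^nJ_{g_k}$. By equicontinuity, each point of $\supp\phi$ is the centre of a ball which every $g_k$ maps into a hemisphere. Lemma \ref{bounded} and the compactness of $\supp\phi$ show that $M<\infty$.

By (\ref{qr}) we have $\|\phi g_k'\|_n\le(KM)^{1/n}$ for all $k$. Apply Lemma \ref{degree} with $g=g_k$ and $h=g_{k+1}$, and take the supremum over $k$. This yields
\[
mM\le M+2^{n-1}C_1\|\nabla\phi\|_n(KM)^{(n-1)/n}.
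\]
Since $m\ge2$ and $M$ is finite, it follows that $(KM)^{1/n}\le2^{n-1}KC_1\|\nabla\phi\|_n$.
\end{proof}

For $L\ge4$, let $A_L=\{x:1/L\le|x|\le L\}$. The test function equal to $1-\big|\log|x|\big|/\log L$ on $A_L$ and to $0$ elsewhere is at least $1/2$ on $A$, and the $n$th power of the norm of its gradient has integral $2\omega_{n-1}(\log L)^{1-n}$. Therefore Lemma \ref{energy} gives
\begin{equation}
\label{decay}
\int_A|g_k'|^n\le C_3(\log L)^{1-n}\quad\mbox{for all $k\ge0$, whenever }T(A_L)\subset F(f).
\end{equation}

It follows that $J(f)$ has more than one point. For otherwise we could choose $T$ with $J(f)\subset\{T(0)\}$, and letting $L\to\infty$ in (\ref{decay}) with $k=0$ would show that $T'=0$ on $A$.

By uniform continuity, there is $\delta>0$ such that $f$ maps each set of diameter at most $\delta$ into a hemisphere. We now fix $L\ge4$ so large that
\begin{equation}
\label{L}
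c_n^nC_3(\log L)^{1-n}\le\delta^n.
\end{equation}

\begin{lemma}
\label{annulus}
If $T(A_L)\subset F(f)$, then $T(0)\in F(f)$ or $T(\infty)\in F(f)$.
\end{lemma}

\begin{proof}
One of the two caps bounded by $T(\partial\B^n)$ lies in a hemisphere. We may assume that $T(\B^n)$ does, since the M\"obius map $x\mapsto(-x_1,x_2,\dots,x_n)/|x|^2$ preserves $A_L$, swaps the two sides of $\partial\B^n$, and swaps $0$ and $\infty$.

If $g_k(\B^n)$ lies in a hemisphere, then $\diam g_k(\B^n)\le\delta$ by Lemma \ref{small}, (\ref{decay}) and (\ref{L}), and so $g_{k+1}(\B^n)=f(g_k(\B^n))$ lies in a hemisphere too. By induction this holds for every $k$. Lemma \ref{bounded} now shows that $T(\B^n)\subset F(f)$.
\end{proof}

Finally, let $R$ be a ring domain separating $J(f)$, with complementary components $E_0$ and $E_1$. Choose $T$ with $T(0)\in E_0\cap J(f)$ and $T(\infty)\in E_1\cap J(f)$, and set
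\[
a=\max\{|x|:T(x)\in E_0\}\in[0,\infty),\qquad b=\min\{|x|:T(x)\in E_1\}\in(0,\infty].
\]
If there were an $r$ with $La<r<b/L$, then $x\mapsto T(rx)$ would map $A_L$ into $R\subset F(f)$, contrary to Lemma \ref{annulus}. So $b\le L^2a$, and in particular $a$ and $b$ are positive and finite. Lemma \ref{ring}, applied to $T^{-1}(R)$, gives $\capac R\ge\tau_n(L^2)$. Thus
\begin{equation}
\label{alpha}
\mod R\le\big(\omega_{n-1}/\tau_n(L^2)\big)^{1/(n-1)}.
\end{equation}
Since $L$ does not depend on $R$, Theorem \ref{mainthm} is proved. \qed

\section{Properties of the Julia set}

\subsection{Hausdorff dimension}

The deduction of Theorem \ref{thm2} is the same as in \cite{FN}.

\begin{proof}[Proof of Theorem \ref{thm2}]
Let $X\subset\overline{\R^n}$ be uniformly perfect. J\"arvi and Vuorinen \cite[Theorem~4.1]{JV} showed that there are $\beta,c>0$ such that $X\cap\{y:|y-x|\le r\}$ has $\beta$-dimensional Hausdorff content at least $cr^\beta$, whenever $x\in X\cap\R^n$ and $r>0$ is less than the Euclidean diameter of $X$. In particular, $X$ has dimension at least $\beta$. By Theorem \ref{mainthm} we may take $X=J(f)$.
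\end{proof}

\subsection{Dependence on the mapping}

The bound (\ref{alpha}) makes no reference to the position or size of $J(f)$, and so it is stable under perturbation.

\begin{theorem}
Let $f$ be as in Theorem \ref{mainthm} and let $K\ge1$. There is $\alpha<\infty$ such that $J(\tilde f)$ is $\alpha$-uniformly perfect for every uniformly $K$-quasiregular $\tilde f:S^n\to S^n$ with $|\tilde f-f|\le1/4$.
\end{theorem}

\begin{proof}
Each such $\tilde f$ is homotopic to $f$, so has degree $m$, and its graph lies in the compact subset $\{|y-f(x)|\le1/4\}$ of $N$. Hence one form $\sigma$, and one choice of $C_1,C_2,C_3$, serves for all $\tilde f$. Choose $\delta$ so that $\diam f(E)\le1/2$ whenever $\diam E\le\delta$. For these sets $\diam\tilde f(E)\le1$, so the same $\delta$, and hence the same $L$, also serves for all $\tilde f$.
\end{proof}

\end{document}
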